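\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\vo}{\langle v_0\rangle}
\newcommand{\dd}{\, \mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[A short proof of a continuation criterion]{A short proof of a continuation criterion for the Landau equation with very soft and Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inhomogeneous Landau equation with $\gamma\in[-3,-2]$. A theorem of Snelson and Solomon states that a solution remains bounded while its mass density, a velocity moment of positive order, and an $L^p_v$ norm with $p>3/(5+\gamma)$ remain bounded. We give a short, self-contained proof, which also shows that the moment hypothesis is unnecessary. It combines a linear local $L^\infty$ estimate with a Gr\"onwall inequality for the mass near a free trajectory.
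\end{abstract}

\maketitle

\section{Introduction}

The Landau equation describes a collisional plasma through its phase space density $f(t,x,v)\geq 0$, where $t\geq 0$ and $x,v\in\R^3$. It can be written
\begin{equation}\label{e:landau}
\partial_t f+v\cdot\nabla_x f=Q(f,f)=\nabla_v\cdot(\bar a^f\nabla_v f-\bar b^f f),
\end{equation}
where $\bar a^f=a\ast f$ and $\bar b^f=b\ast f$ are convolutions in $v$ with the kernels
\[
a(z)=a_\gamma|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z)=\nabla\cdot a(z)=-2a_\gamma|z|^\gamma z,
\]
and $a_\gamma>0$. Throughout, $\gamma\in[-3,-2]$. This is the range of \emph{very soft potentials}, and $\gamma=-3$ is the \emph{Coulomb} case.

Global smooth solutions exist near equilibrium \cite{guo}, while for large data the available results are conditional \cite{GIMV,CSS,HST1,HST2,GHS}. Let $M_f(t,x)=\int_{\R^3}f\dd v$ denote the mass density. By a theorem of Henderson, Snelson, and Tarfulea \cite[Theorem 1.3]{HST2}, a solution whose initial data has sufficiently fast polynomial decay in $v$, and satisfies a lower bound such as \eqref{e:lower} below, can be continued past a time $T_*<\infty$ if
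\begin{equation}\label{e:old}
\sup_{t<T_*,\,x\in\R^3}\big[M_f(t,x)+\|f(t,x,\cdot)\|_{L^q(\R^3)}\big]<\infty .
\end{equation}
Here $q>3/(3+\gamma)$, or $q=\infty$ if $\gamma=-3$. Snelson and Solomon \cite{SS} lowered the threshold for $q$ to $3/(5+\gamma)$, by way of an $L^\infty$ bound that also assumes control of a velocity moment. Our purpose is to give a simpler proof of that bound.

\subsection{Main results}

We use the same class of solutions as \cite{SS}.

\begin{definition}\label{d:solution}
A \emph{classical solution} on $[0,T]\times\R^6$ is a function $f\geq0$ such that $f$, $\partial_tf$, $\nabla_xf$, $\nabla_vf$, $D_v^2f$ are continuous on that set, $M_f$ is locally bounded, and \eqref{e:landau} holds pointwise for $0<t<T$. We write $f_{\rm in}=f(0,\cdot,\cdot)$.
\end{definition}

In particular, $f$ is not assumed to be bounded or to decay pointwise. Fix any $\delta>0$ and set
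\[
\bar p=\frac3{5+\gamma}+\delta>1 .
\]

\begin{theorem}\label{t:main}
Let $f$ be a classical solution on $[0,T]\times\R^6$. Suppose that for some $\ell,\rho,C_0,\mu>0$,
\begin{align}
f_{\rm in}(x,v)&\geq\ell, && x\in\R^3,\ v\in B_\rho,\label{e:lower}\\
f_{\rm in}(x,v)&\leq C_0e^{-\mu|v|^2}, && x,v\in\R^3,\label{e:gauss}
\end{align}
and that for all $t\in[0,T]$ and $x\in\R^3$,
\begin{equation}\label{e:cond}
M_f(t,x)\leq M_0,\qquad \|f(t,x,\cdot)\|_{L^{\bar p}(\R^3)}\leq P_0 .
\end{equation}
Then for every $k\geq0$,
\[
f(t,x,v)\leq C\vv^{-k}\quad\text{on }[0,T]\times\R^6,
\]
where $C$ depends only on $k,\gamma,\delta,\ell,\rho,C_0,\mu,T,M_0,P_0$. For a given $k$, one may replace \eqref{e:gauss} by $f_{\rm in}\leq C_0\vv^{-m}$, with $m$ depending only on $k,\gamma,\delta$.
\end{theorem}

The case $k=0$ contains the main theorem of \cite{SS}, which assumes in addition that $\int|v|^sf\dd v\leq S_0$ for some $s\in(0,2)$. The second upper bound in \cite{SS} asks for less decay initially and a weighted norm at later times. It follows from the same local estimate, with $15$ in place of the exponent $19$ found there.

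\begin{theorem}\label{t:weighted}
Let $f$ be a classical solution on $[0,T]\times\R^6$ satisfying \eqref{e:lower} and $f_{\rm in}\leq C_0\vv^{15\gamma}$. Suppose that for all $t\in[0,T]$ and $x\in\R^3$,
\begin{equation}\label{e:cond2}
M_f(t,x)\leq M_0,\qquad \|\langle\cdot\rangle^{-15\gamma/\bar p}f(t,x,\cdot)\|_{L^{\bar p}(\R^3)}\leq P_0 .
\end{equation}
Then $f\leq C$, where $C$ depends only on $\gamma,\delta,\ell,\rho,C_0,T,M_0,P_0$.
\end{theorem}

The constants depend on $T$ only through an upper bound for $T$. Hence either theorem, applied on $[0,T]$ for all $T<T_*$, gives \eqref{e:old}. As in \cite{SS}, the criterion of \cite{HST2} then yields:

\begin{corollary}\label{c:cont}
Let $f$ be a classical solution whose initial data satisfies \eqref{e:lower} and \eqref{e:gauss}. If its maximal time of existence $T_*$ is finite, then one of the two quantities in \eqref{e:cond} is unbounded on $[0,T_*)\times\R^3$. If \eqref{e:gauss} is weakened to polynomial decay of a sufficiently high order depending on $\gamma$, the same holds with \eqref{e:cond2} in place of \eqref{e:cond}.
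\end{corollary}

This corollary is the only place where we rely on an earlier theorem about the Landau equation.

\subsection{Comparison with earlier work}

The proof in \cite{SS} has four stages: a Moser iteration with bounded coefficients, a rescaling at a length determined by $\|f\|_{L^\infty}$, a nonlinear Gaussian barrier whose parameters depend on $\|f\|_{L^\infty}$ and on the energy density, and an interpolation that removes the energy density. It also draws on existence, uniqueness, smoothing, and positivity theorems for \eqref{e:landau}. We keep the Moser iteration, in a different form, and need none of the other stages or theorems.\footnote{In the version of \cite{SS} that we consulted, the Gaussian barrier argument (Proposition 5.1) uses the inequality $se^{-\mu s^2}\leq(2\mu)^{-1}e^{-1/(4\mu)}$ for small $\mu$. This fails at $s=1$ as $\mu\to0$. We neither use nor reprove that proposition.}

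Golding, Henderson, and Silvestre \cite{GHS} recently showed that polynomial decay propagates as long as $\int_0^T\|\vv^{3+\gamma}f(t)\|_{L^\infty}\dd t$ is finite. Their estimate starts from pointwise control of $f$, which is what has to be proved here.

\subsection{Proof ideas}

There are two steps.
\begin{enumerate}
\item Under \eqref{e:cond}, the drift $\bar b^f$ is locally in $L^\infty_{t,x}L^\sigma_v$ for some $\sigma>3$. Such a drift is absorbed by the Sobolev inequality in $v$ alone. So \eqref{e:landau} may be treated as a linear equation, and the local estimate does not involve $\|f\|_{L^\infty}$. Its constant near a velocity $v_0$ is a power of $\vo$, because the ellipticity degenerates.

\item The mass near the free trajectory $t\mapsto(x_0+tv_0,v_0)$ is smaller than any power of $\vo^{-1}$. This follows from Gr\"onwall's inequality with a single test function, and it outweighs the constant in step (1).
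\end{enumerate}

The individual tools have precedents. Moser iteration based on Kolmogorov's kernel is due to Pascucci and Polidoro \cite{PP}. See \cite{GIMV} for its counterpart based on velocity averaging, \cite{APR} for unbounded lower order terms, and \cite{DMNZ,DNZ} for kinetic Sobolev inequalities. We run the iteration in $L^1$, where the dissipation is an admissible source term and no comparison with an auxiliary solution is needed. Absorbing a drift by the Sobolev inequality is classical \cite{AS}, and it is close to the $\varepsilon$-Poincar\'e inequalities used for the homogeneous Landau equation \cite{GG}. Step (2) uses the symmetrized weak form of $Q$ (see \cite{villani}) and a weight depending on $x-tv$ (see \cite{luk}). The lower bounds in Section \ref{s:prelim} follow the strategy of \cite{HST1}, which alternately preserves and spreads positivity; see also \cite{GH}. The contribution of this paper is to combine (1) and (2).

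\subsection{Notation}

We write $\vv=(1+|v|^2)^{1/2}$. The balls of radius $r$ about the origin in $\R^3$ and $\R^6$ are $B_r$ and $\Omega_r$, and $D_r=[0,T]\times\Omega_r$. We fix
\[
\kappa=15/14 .
\]
The symbols $\lesssim$ and $\approx$ hide constants with the dependence allowed in the statement being proved. These constants never depend on the base point $(x_0,v_0)$.

\subsection{Outline of the paper}

Section \ref{s:prelim} bounds the coefficients from above and below. Section \ref{s:local} proves the linear estimate. Section \ref{s:global} applies it along free trajectories and proves Theorem \ref{t:weighted}. Section \ref{s:decay} estimates the local mass and proves Theorem \ref{t:main}.

\section{Preliminaries}\label{s:prelim}

In this section $f$ is a classical solution satisfying \eqref{e:lower} and \eqref{e:cond}.

\subsection{Coefficient bounds}

For fixed $(t,x)$ we have $f\in C^2\cap L^1(\R^3)$. The kernels $a$ and $b$ are locally integrable, and they and their derivatives are bounded away from the origin. Splitting $f$ with a cutoff shows that $\bar a^f$ and $\bar b^f$ are locally bounded and $C^2$ in $v$, with $\nabla_v\cdot\bar a^f=\bar b^f$. Also $\nabla\cdot b\leq0$ as a distribution. Therefore \eqref{e:landau} holds in the sense of distributions, and
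\begin{equation}\label{e:super}
\mathcal Lf:=\partial_tf+v\cdot\nabla_xf-\tr(\bar a^fD_v^2f)=-(\nabla_v\cdot\bar b^f)f\geq0 .
\end{equation}

\begin{lemma}\label{l:coeffs}
There are $\sigma=\sigma(\gamma,\delta)\in(3,\infty)$, $\Lambda=\Lambda(\gamma,\delta,M_0,P_0)\geq1$, and a function $V\geq0$ such that $\tr\bar a^f\leq\Lambda$, $|\bar b^f|\leq\Lambda+V$, and
\[
\|V(t,x,\cdot)\|_{L^\sigma(v_0+B_1)}\lesssim\|f(t,x,\cdot)\|_{L^{\bar p}(v_0+B_2)}\quad\text{for all }t,x,v_0 .
\]
If $\bar p>3$, one can take $V=0$.
\end{lemma}

\begin{proof}
The region $|z|\geq1$ contributes at most $2a_\gamma M_0$ to $\tr\bar a^f$ and to $|\bar b^f|$. Since $1/\bar p<(5+\gamma)/3$, we have $|z|^{\gamma+2}\in L^{\bar p'}(B_1)$, and H\"older's inequality bounds $\tr\bar a^f$.

Let $V=(|b|\mathbf 1_{B_1})\ast f$. We have $b\in L^\nu(B_1)$ for $1\leq\nu<3/|\gamma+1|$, and $1/\bar p+|\gamma+1|/3<4/3$. So we can choose such a $\nu$, and $\sigma\in(3,\infty)$, with $1/\bar p+1/\nu\leq1+1/\sigma$. Young's convolution inequality on bounded sets gives the estimate for $V$. If $\bar p>3$, then $b\in L^{\bar p'}(B_1)$, so $V$ is bounded and can be included in $\Lambda$.
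\end{proof}

\subsection{Pointwise lower bounds}

Suppose $f(t,x,\cdot)\geq\ell'$ on $B_{\rho/2}$. Then for every unit vector $e$,
\begin{equation}\label{e:ell}
e\cdot\bar a^f(t,x,v)e\geq a_\gamma\ell'\int_{B_{\rho/2}}|v-w|^\gamma|(v-w)\times e|^2\dd w
\geq a_\gamma\ell'(|v|+\rho)^\gamma\int_{B_{\rho/2}}|w\times e|^2\dd w .
\end{equation}
In the last step we expanded the square and used that the cross term is odd in $w$.

\begin{lemma}\label{l:lower}
There is $c>0$, depending only on $\gamma,\ell,\rho,\Lambda,T$, such that $\bar a^f\geq c\vv^\gamma I$ on $[0,T]\times\R^6$.
\end{lemma}

\begin{proof}
By \eqref{e:ell}, it is enough to bound $f$ from below for $v\in B_{\rho/2}$. We use barriers that are constant multiples of $h=e^{-\omega t}y_+^2$, where $y=s+\theta t-|v|^2$. On the set $\{y>0\}$,
\begin{equation}\label{e:barrier}
e^{\omega t}\mathcal Lh\leq-\omega y^2+(2\theta+4\Lambda)y-8\,v\cdot\bar a^fv .
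\end{equation}
If such a barrier $h$ has $\mathcal Lh\leq0$ on $\{y>0\}$ for $t\in[t_1,t_2]$, and $h\leq f$ at time $t_1$, then $h\leq f$ on $[t_1,t_2]$. To see this, assume $t_2<T$ (by continuity), and choose $R$ with $h=0$ for $|v|\geq R$. If $h-f-\varepsilon(\langle x\rangle+(R+1)t)$ were positive somewhere, it would attain a positive maximum at a point with $t>t_1$ and $y>0$. There, $\mathcal L$ of this function would be nonnegative, whereas \eqref{e:super} shows it is at most $-\varepsilon$. Now let $\varepsilon\to0$.

By \eqref{e:barrier}, the choice $\omega=0$, $\theta=-2\Lambda$ is always admissible. Thus $f\geq\ell\rho^{-4}(\rho^2-2\Lambda t-|v|^2)_+^2$, which gives $f\geq\ell/16$ for $v\in B_{\rho/2}$ and $t\leq\tau:=\rho^2/(4\Lambda)$. If $T\leq\tau$, we are done.

Otherwise, \eqref{e:ell} gives $\lambda_1>0$ such that $\bar a^f\geq\lambda_1I$ for $t\leq\tau$ and $|v|^2\leq\rho^2+2\Lambda T$. On $[0,\tau]$, take $s=\rho^2$ and $\theta=2\Lambda T/\tau$. Since $|v|^2\geq\rho^2-y$, the right side of \eqref{e:barrier} is at most
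\[
-\omega y^2+(2\theta+4\Lambda+8\lambda_1)y-8\lambda_1\rho^2,
\]
which is negative for all $y$ if $\omega$ is large. Hence $f(\tau,x,v)\geq\ell\rho^{-4}e^{-\omega\tau}(\rho^2+2\Lambda T-|v|^2)_+^2$. Restarting the first barrier at time $\tau$, we find for $t\in[\tau,T]$ that
\[
f\geq\ell\rho^{-4}e^{-\omega\tau}\big(\rho^2+2\Lambda T-2\Lambda(t-\tau)-|v|^2\big)_+^2 .
\]
This is at least $\ell e^{-\omega\tau}/2$ on $B_{\rho/2}$.
\end{proof}

\section{Local $L^\infty$ estimate}\label{s:local}

This section is purely linear. We begin with a Sobolev inequality.

\begin{lemma}\label{l:sobolev}
Let $U\in C^1([0,T]\times\R^6)$ have compact support, and suppose that $(\partial_t+v\cdot\nabla_x)U=\nabla_v\cdot G+H$ in the sense of distributions, with $G,H\in L^1$. Then
\[
\|U\|_{L^\kappa}\leq C_T\big(\|U(0)\|_{L^1(\R^6)}+\|\nabla_vU\|_{L^1}+\|G\|_{L^1}+\|H\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
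The fundamental solution of $\partial_t+v\cdot\nabla_x-\Delta_v$ is \cite{K}
\[
\Gamma_t(x,v;y,w)=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^3\exp\Big(-\frac{|v-w|^2}{4t}-\frac{3|x-y-t(v+w)/2|^2}{t^3}\Big).
\]
Since $(\partial_t+v\cdot\nabla_x-\Delta_v)U=H+\nabla_v\cdot(G-\nabla_vU)$, Duhamel's formula gives
\[
U(t)=\int_{\R^6}\Gamma_t\,U(0)\dd y\dd w+\int_0^t\!\!\int_{\R^6}\big[\Gamma_{t-s}H(s)-\nabla_w\Gamma_{t-s}\cdot(G-\nabla_vU)(s)\big]\dd y\dd w\dd s .
\]
By scaling, the $L^\kappa_{x,v}$ norms of $\Gamma_t$ and $\nabla_w\Gamma_t$ are constant multiples of $t^{-2/5}$ and $t^{-9/10}$, independently of $(y,w)$. Both powers belong to $L^\kappa(0,T)$, because $9\kappa/10<1$. Minkowski's integral inequality finishes the proof.
\end{proof}

For the rest of the section, $u\geq0$ is a $C^1$ function on $\overline{D_1}$ that solves
\begin{equation}\label{e:linear}
(\partial_t+v\cdot\nabla_x)u=\nabla_v\cdot(A\nabla_vu-Bu)
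\end{equation}
in the sense of distributions. The coefficients are measurable, $A$ is symmetric, and
\[
\lambda I\leq A\leq\Lambda I,\qquad|B|\leq\Lambda+V,\qquad\sup_{t,x}\|V(t,x,\cdot)\|_{L^\sigma(B_1)}\leq\beta,
\]
where $0<\lambda\leq1$ and $3<\sigma<\infty$. We fix $q_0>1$ and put
\begin{equation}\label{e:Theta}
n=\frac\sigma{\sigma-3},\qquad\Theta=\frac1\lambda\Big(1+\frac\beta\lambda\Big)^{2n},\qquad K=\sup_{\Omega_1}u(0,\cdot,\cdot).
\end{equation}
Constants in this section depend only on $T,\Lambda,\sigma,q_0$.

\begin{lemma}\label{l:gain}
For $q\geq q_0$ and $0<r<R\leq1$,
\[
\|u\|_{L^{\kappa q}(D_r)}^q\lesssim K^q+\frac{q^{2n}\Theta}{(R-r)^2}\|u\|_{L^q(D_R)}^q .
\]
\end{lemma}

\begin{proof}
We may assume $u>0$, by replacing $u$ with $u+\varepsilon$ and $B$ with $Bu/(u+\varepsilon)$ and letting $\varepsilon\to0$ at the end. Choose $\eta\in C_c^\infty(\Omega_R)$ with $0\leq\eta\leq1$, $\eta=1$ on $\Omega_r$, and $|\nabla\eta|\leq2/(R-r)$. Set
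\[
w=u^{q/2},\qquad g=\eta w,\qquad Z=\eta\nabla_vw,\qquad Y=2AZ-qBg,\qquad\alpha=2-2/q .
\]
Multiplying \eqref{e:linear} by $q\eta^2u^{q-1}$ and using the product rule, we get
\begin{equation}\label{e:identity}
(\partial_t+v\cdot\nabla_x)g^2=\nabla_v\cdot(gY)-2\alpha Z\cdot AZ+H_0,
\end{equation}
where
\[
H_0=\alpha qg\,B\cdot Z-2w\nabla_v\eta\cdot Y+2gw\,v\cdot\nabla_x\eta .
\]
We will bound every term by the two quantities $E$ and $S$ defined by
\[
E^2=\int_{D_1}Z\cdot AZ,\qquad S=q^n\Theta^{1/2}X,\qquad\text{where }X=\frac2{R-r}\|w\|_{L^2(D_R)} .
\]
With $\|\cdot\|$ denoting the norm of $L^2(D_1)$, we have
\[
\|g\|,\ \|w\nabla\eta\|\leq X\leq\lambda^{1/2}S,\qquad\|Z\|\leq\lambda^{-1/2}E,\qquad\|\nabla_vg\|\leq\lambda^{-1/2}E+X .
\]

First consider the drift. For each $(t,x)$, the H\"older and Sobolev inequalities in $v$ give
\[
\|Vg\|_{L^2_v}\leq\beta\|g\|_{L_v^{2\sigma/(\sigma-2)}}\lesssim\beta\|\nabla_vg\|_{L^2_v}^{1-1/n}\|g\|_{L^2_v}^{1/n}.
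\]
By H\"older's inequality in $(t,x)$, the same bound holds for the norms $\|\cdot\|$. Young's inequality then gives
\[
q\|Bg\|\leq q\Lambda\|g\|+\lambda\|\nabla_vg\|+C\lambda(q\beta/\lambda)^n\|g\|\leq\lambda^{1/2}(E+CS).
\]
Since $\|AZ\|\leq\Lambda^{1/2}E$ and $\alpha<2$, it follows that
\[
\|Y\|\lesssim E+S,\qquad\|H_0\|_{L^1}\leq\alpha E^2+CS(E+S).
\]

Next, integrate \eqref{e:identity} over $D_1$ and drop the nonnegative term at time $T$:
\[
2\alpha E^2\leq CK^q+\alpha E^2+CS(E+S).
\]
As $\alpha\geq2-2/q_0>0$, we obtain $E^2\lesssim K^q+S^2$. Consequently,
\[
\|\nabla_v(g^2)\|_{L^1}+\|gY\|_{L^1}+\|H_0-2\alpha Z\cdot AZ\|_{L^1}\lesssim E^2+S^2\lesssim K^q+S^2 .
\]
Lemma \ref{l:sobolev}, applied to \eqref{e:identity}, yields $\|g^2\|_{L^\kappa}\lesssim K^q+S^2$, which proves the claim.
\end{proof}

\begin{proposition}\label{p:local}
We have $\displaystyle\sup_{D_{1/2}}u\lesssim\Theta^{15/q_0}\big(\|u\|_{L^{q_0}(D_1)}+K\big)$.
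\end{proposition}

\begin{proof}
For $j\geq0$, let $q_j=\kappa^jq_0$, $r_j=\frac12+2^{-j-1}$, and $N_j=\max\{K,\|u\|_{L^{q_j}(D_{r_j})}\}$. Lemma \ref{l:gain} gives $N_{j+1}\leq(C^{j+1}\Theta)^{1/q_j}N_j$. Since $\sum_j1/q_j=15/q_0$ and $\sum_j(j+1)/q_j<\infty$, we conclude that $N_j\lesssim\Theta^{15/q_0}N_0$ for all $j$. Let $j\to\infty$.
\end{proof}

\section{Global $L^\infty$ estimate}\label{s:global}

Let $f$ be a classical solution satisfying \eqref{e:lower} and \eqref{e:cond}. Given $(x_0,v_0)\in\R^6$, define
\begin{equation}\label{e:shift}
u(t,x,v)=f(t,x_0+x+tv_0,v_0+v).
\end{equation}
This is again a classical solution satisfying \eqref{e:cond}, and its coefficients are those of $f$ at the shifted point. By Lemmas \ref{l:coeffs} and \ref{l:lower}, it meets the assumptions of Section \ref{s:local} with
\begin{equation}\label{e:params}
\lambda\approx\vo^\gamma,\qquad\beta\lesssim\sup_{t,x}\|f(t,x,\cdot)\|_{L^{\bar p}(v_0+B_2)},
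\end{equation}
and with $\beta=0$ if $\bar p>3$. So for each $q_0>1$ and $t\in[0,T]$, Proposition \ref{p:local} gives
\begin{equation}\label{e:key}
f(t,x_0+tv_0,v_0)\lesssim\Theta^{15/q_0}\big(\|u\|_{L^{q_0}(D_1)}+K\big),
\end{equation}
with $\Theta$ and $K$ as in \eqref{e:Theta}. Every point of $[0,T]\times\R^6$ has the form $(t,x_0+tv_0,v_0)$, so both theorems reduce to bounding the right side of \eqref{e:key}.

\begin{proof}[Proof of Theorem \ref{t:weighted}]
Condition \eqref{e:cond2} implies \eqref{e:cond}, and also
\[
\sup_{t,x}\|f(t,x,\cdot)\|_{L^{\bar p}(v_0+B_2)}\lesssim\lambda^{15/\bar p}.
\]
Therefore $\beta\lesssim\lambda$ if $\bar p\leq3$, while $\beta=0$ otherwise. In both cases $\Theta\lesssim\lambda^{-1}$. Moreover, $\|u\|_{L^{\bar p}(D_1)}\lesssim\lambda^{15/\bar p}$ and $K\lesssim\lambda^{15}\leq\lambda^{15/\bar p}$. With $q_0=\bar p$, the right side of \eqref{e:key} is bounded independently of $(x_0,v_0)$.
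\end{proof}

\section{Decay bounds}\label{s:decay}

Without a weight in \eqref{e:cond}, the smallness needed in \eqref{e:key} has to come from the initial data. The next lemma provides it, and uses no lower bound on the diffusion.

\begin{lemma}\label{l:mass}
Let $u$ be a classical solution on $[0,T]\times\R^6$ satisfying \eqref{e:cond}. Then
\[
\|u\|_{L^1(D_1)}\leq C\int_{\R^6}u(0,x,v)e^{-|x|-|v|}\dd x\dd v,
\]
where $C$ depends only on $\gamma,\delta,T,M_0,P_0$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R^6)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. For $R\geq1$, let
\[
\varphi=e^{-\langle x-tv\rangle-\vv},\qquad\psi=\varphi\,\chi\Big(\frac{x-tv}R,\frac vR\Big).
\]
Then $(\partial_t+v\cdot\nabla_x)\psi=0$, and $|\nabla_v\psi|+|D_v^2\psi|\lesssim\varphi$ uniformly in $R$. Fix $(t,x)$ and omit it from the notation. We have
\[
|\nabla\psi(v)-\nabla\psi(w)|\lesssim|v-w|\,(\varphi(v)+\varphi(w)).
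\]
For $|v-w|\geq1$ this is the triangle inequality. For $|v-w|\leq1$ it follows from the mean value theorem, since $\log\varphi$ is Lipschitz in $v$.

Now integrate by parts and symmetrize, using that $b$ is odd:
\begin{align*}
\int Q(u,u)\psi\dd v&=\int u\,\big[\tr(\bar a^uD^2\psi)+2\bar b^u\cdot\nabla\psi\big]\dd v\\
&=\int u\tr(\bar a^uD^2\psi)\dd v+\iint u(v)u(w)\,b(v-w)\cdot\big(\nabla\psi(v)-\nabla\psi(w)\big)\dd v\dd w .
\end{align*}
The integrals converge absolutely, because $\psi$ has compact support and $u$ is integrable and locally bounded. Since $|z||b(z)|=\tr a(z)$ is even in $z$, both terms are bounded by a constant times $\int u\varphi\tr\bar a^u\dd v\leq\Lambda\int u\varphi\dd v$.

Let $F(t)=\int_{\R^6}u\varphi\dd x\dd v$. This function is bounded, since $M_u\leq M_0$ and $\varphi\leq e^{-|x|/(1+T)}$. Testing the equation with $\psi$ and letting $R\to\infty$, we obtain
\[
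F(t)\leq F(0)+C\int_0^tF(s)\dd s .
\]
Thus $F(t)\leq e^{CT}F(0)$. The lemma follows, as $\varphi\gtrsim1$ on $D_1$ and $\varphi(0,x,v)\leq e^{-|x|-|v|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $q_0=(1+\bar p)/2>1$ and $m=90(2n+1)+2q_0k$. Since \eqref{e:gauss} implies polynomial decay of every order, it suffices to assume $f_{\rm in}\leq C_0\vv^{-m}$.

Define $u$ by \eqref{e:shift}. Then $u(0,x,v)\lesssim\vo^{-m}\vv^m$. This gives $K\lesssim\vo^{-m}$ and, by Lemma \ref{l:mass}, $\|u\|_{L^1(D_1)}\lesssim\vo^{-m}$. The Cauchy--Schwarz inequality and \eqref{e:cond} yield
\[
\int_{D_1}u^{q_0}\leq\Big(\int_{D_1}u\Big)^{1/2}\Big(\int_{D_1}u^{\bar p}\Big)^{1/2}\lesssim\vo^{-m/2}.
\]
By \eqref{e:params} we have $\beta\lesssim1$ and $\lambda^{-1}\lesssim\vo^3$, so $\Theta\lesssim\vo^{3(2n+1)}$. Substituting into \eqref{e:key},
\[
f(t,x_0+tv_0,v_0)\lesssim\vo^{(45(2n+1)-m/2)/q_0}=\vo^{-k}.
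\]
Since $t$, $x_0$, and $v_0$ are arbitrary, the theorem is proved.
\end{proof}

\end{document}
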